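\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Iter}{\mathrm{Iter}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\crit}{\mathrm{crit}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title[Unreachability in the Gaps of $L(\R)$]{Unreachability in the Gaps of $L(\R)$ and Higher Analogues of Harrington's Theorem}
\author{Claude}
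\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levinson, Neeman and Sargsyan proved from $ZF+AD+DC+V=L(\R)$ that an inductive-like pointclass $\Gamma$ with scales contains no sequence of distinct sets of length $\delta_\Gamma^+$. We compute the optimal bound at every non-selfdual level of the Levy hierarchy of $L(\R)$ which has no scales. We also extend Harrington's theorem on sequences of Borel sets to every $\Pi^1_1$-like pointclass without scales and to every odd level of the projective hierarchy. The projective case proves a conjecture of Levinson. As a corollary, the Suslin--Martin theorem holds for $\Pi^1_1$-like pointclasses without scales.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\Gamma$ be a boldface pointclass. An ordinal is $\Gamma$-reachable if it injects into $\Gamma$, and $\Gamma$-unreachable otherwise.
\end{definition}

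The problem of unreachability asks, under $AD$, for the least $\Gamma$-unreachable ordinal. The known answers are expressed through $\delta_\Gamma$, the supremum of the lengths of the prewellorderings in $\Delta_\Gamma=\Gamma\cap\Gamma^c$. The subject begins with the following result of \cite{Har78}.

\begin{theorem}[Harrington]\label{harrington}
Assume $ZF+AD+DC$. The Borel sets reach $\omega_1$, and no smaller pointclass does.
\end{theorem}

Kechris \cite{Kec78} and Jackson \cite{Jac90} obtained bounds in the projective hierarchy. The exact values, conjectured by Kechris, were found with inner model theory in \cite{Hjo96} and \cite{Sar21}.

\begin{theorem}[Hjorth for $n=0$, Sargsyan]
Assume $ZF+AD+DC$. The least $\Sigma^1_{2n+2}$-unreachable ordinal is $\delta^1_{2n+2}$.
\end{theorem}

The method was carried beyond the projective sets in \cite{LNS}.

\begin{theorem}[Levinson, Neeman, Sargsyan]\label{lns}
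Assume $ZF+AD+DC+V=L(\R)$. If $\Gamma$ is non-selfdual, is closed under both real quantifiers and has the scale property, then $\delta_\Gamma^+$ is $\Gamma$-unreachable.
\end{theorem}

These theorems concern pointclasses with scales. So does Sargsyan's conjecture that $\kappa^+$ is $S(\kappa)$-unreachable for each regular Suslin cardinal $\kappa$, which we do not address. But only $\delta^2_1$ of the $\Theta$ many levels of the Levy hierarchy of $L(\R)$ have scales. The others lie in Steel's gaps. For them, the only optimal bound we know of is restricted to monotone sequences (see \cite[Theorem 3.5]{Jac10}). Call $\Gamma$ \emph{$\Pi^1_1$-like} if it is non-selfdual, is closed under $\forall^\R$ and under countable unions and intersections, and has the prewellordering property.

\begin{theorem}[Chuang]
Assume $ZF+AD+DC$. A $\Pi^1_1$-like pointclass $\Gamma$ contains no strictly increasing or strictly decreasing sequence of length $\delta_\Gamma^+$.
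\end{theorem}

Theorem \ref{harrington} has also resisted generalization, even in the projective hierarchy. Levinson \cite{Lev23} found the optimal bound for the envelope of $\Sigma^1_2$. He made the following conjecture, and noted that the analogous question at the higher odd levels is open too.

\begin{conjecture}[Levinson]\label{levinson}
No pointclass properly contained in $\Delta^1_3$ reaches $\aleph_{\omega+1}$.
\end{conjecture}

Our first theorem solves the problem of unreachability for the levels without scales.

\begin{theorem}\label{main}
Assume $ZF+AD+DC+V=L(\R)$. Let $\Gamma$ be a non-selfdual level of the Levy hierarchy with the prewellordering property and without the scale property. The least $\Gamma$-unreachable ordinal is $\delta_\Gamma^+$ if $\Gamma$ is closed under $\forall^\R$, and is $\delta_\Gamma$ otherwise. The first conclusion holds for every $\Pi^1_1$-like pointclass without the scale property.
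\end{theorem}

Dual pointclasses reach the same ordinals, and one side of each non-selfdual level has the prewellordering property. So Theorem \ref{main} covers all the non-selfdual levels at which neither side is scaled. It also shows that ``the scale property'' can be weakened to ``the prewellordering property'' in Theorem \ref{lns}.

Our second theorem extends Theorem \ref{harrington}. Since $\delta^1_3=\aleph_{\omega+1}$, it proves Conjecture \ref{levinson}.

\begin{theorem}\label{higher}
Assume $ZF+AD+DC$. Suppose that either
\begin{enumerate}
\item $V=L(\R)$ and $\Gamma$ is a $\Pi^1_1$-like pointclass without the scale property, or
\item $\Gamma=\Pi^1_{2n+1}$ for some $n\geq1$.
\end{enumerate}
Then $\Delta_\Gamma$ reaches $\delta_\Gamma$, and no smaller pointclass does.
\end{theorem}

Suslin proved that the $\Delta^1_1$ sets are the Borel sets, and Martin extended this to $\Delta^1_{2n+1}$. Both proofs use tree representations. The next corollary shows that the conclusion survives without them.

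\begin{corollary}\label{suslin}
Let $\Gamma$ be as in case (1) of Theorem \ref{higher}. Then $\Delta_\Gamma$ is the smallest class which contains the open sets and is closed under complements and under wellordered unions of length less than $\delta_\Gamma$.
\end{corollary}

\begin{corollary}\label{thin}
Let $\Gamma$ be as in Theorem \ref{main}, and let $E\in\Gamma\cup\Gamma^c$ be an equivalence relation with no perfect set of inequivalent reals. Then $E$ has at most $\delta_\Gamma$ classes. If $\Gamma$ is not closed under $\forall^\R$, then $E$ has fewer than $\delta_\Gamma$ classes.
\end{corollary}

Directed systems of mice and the square of the extender algebra were brought to this problem by Hjorth \cite{Hjo96}. From \cite{LNS} and \cite{Lev23} we take the idea of coding each set in a sequence by a set of conditions in a direct limit. The difficulty is to bound the size of the code. In \cite{LNS} it is reflected below the least strong cardinal, which cannot work in a gap. Our main new tool, Lemma \ref{branches}, says that two branches of an iteration tree treat a condition identically once it lies in the images of an antichain along both. This lets us compute the relevant part of the direct limit with the complexity of $\Gamma$ itself.

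\section{Background}

We work in $ZF+AD+DC$. Our references are \cite{Mos09} and \cite{Jac10} for descriptive set theory, and \cite{Ste10} for mice. All pointclasses are boldface unless a real parameter is displayed. We identify hereditarily countable objects with reals coding them. For $U\subseteq\R\times\R$ we write $U^w=\{x:(x,w)\in U\}$.

\subsection{The Pointclasses of $L(\R)$}

The Levy hierarchy consists of the classes of sets of reals which are $\Sigma_n$, or $\Pi_n$, over some $J_\beta(\R)$ with parameters.

\begin{definition}
A non-selfdual pointclass $\Gamma$ is \emph{$\Sigma^1_2$-like} if it is closed under countable unions and intersections, has the prewellordering property, and equals $\exists^\R\Pi$ for some pointclass $\Pi\subseteq\Delta_\Gamma$. It is of \emph{type I} if it consists of the countable unions of sets from a pointclass $\D$ which is closed under finite Boolean operations and real quantifiers.
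\end{definition}

Suppose $[\alpha_0,\beta_0]$ is a $\Sigma_1$-gap with $J_{\alpha_0}(\R)$ admissible and $\alpha_0<\delta^2_1$. Put $\Gamma_0=\Sigma_1(J_{\alpha_0}(\R))$. Let $\Env$ be the class of sets of reals in $J_{\beta_0}(\R)$ if the gap is weak, and in $J_{\beta_0+1}(\R)$ if it is strong. It is closed under real quantifiers. We say $\Gamma$ \emph{lies in a gap} if $\Gamma_0\cup\Gamma_0^c\subseteq\Gamma\subseteq\Env$ for some such gap.

The next theorem collects results of \cite{KSS81} and \cite{Ste83}. See also \cite[\S2.1]{LNS}.

\begin{theorem}[Kechris, Solovay, Steel]\label{classification}
Assume $V=L(\R)$.
\begin{enumerate}
\item A non-selfdual level of the Levy hierarchy with the prewellordering property is $\Pi^1_1$-like, $\Sigma^1_2$-like or of type I. Only in the first case is it closed under $\forall^\R$.
\item A pointclass of one of these three kinds which lacks the scale property either lies in a gap or contains $\Sigma^2_1\cup\Pi^2_1$.
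\item Every set in $\Env$ has a scale each of whose prewellorderings is in $\Env$.
\end{enumerate}
\end{theorem}

Norms are taken to be onto an ordinal. If $\varphi$ is a norm on $U$, we write $u\leq^*v$ for ``$u\in U$, and either $v\notin U$ or $\varphi(u)\leq\varphi(v)$,'' and similarly $u<^*v$. For a $\Gamma$-norm both relations are in $\Gamma$. The next two facts are in \cite[\S2]{Jac10} and \cite[4C, 7D]{Mos09}.

\begin{fact}\label{pi11}
Let $\Gamma$ be $\Pi^1_1$-like. Then $\delta_\Gamma$ is a regular cardinal, and every wellfounded relation in $\Gamma^c$ has rank less than $\delta_\Gamma$. A $\Gamma$-norm on a complete $\Gamma$ set has length $\delta_\Gamma$, has its proper initial segments in $\Delta_\Gamma$, and is bounded on every $\Gamma^c$ subset. Finally, $\Delta_\Gamma$ is closed under wellordered unions of length less than $\delta_\Gamma$.
\end{fact}

\begin{fact}[Coding Lemma]
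Let $\Lambda$ be non-selfdual and closed under $\exists^\R$ and finite intersections. Let $\chi$ be a norm whose strict prewellordering is in $\Lambda$, and let $Z_\alpha\subseteq\R$ be nonempty for $\alpha\in\mathrm{ran}(\chi)$. Then some set in $\Lambda$ is contained in $\bigcup_\alpha\chi^{-1}(\alpha)\times Z_\alpha$ and meets every term of this union.
\end{fact}

We use three standard consequences. The ordinal $\delta_\Gamma$ is a cardinal for each of our three kinds of pointclass. If $\leq$ is a prewellordering of length $\lambda$, then every $\lambda$-Suslin set is $\Sigma^1_1$ relative to $\leq$. And if $\Gamma\subseteq\Env$ is non-selfdual, then $\Env$ contains a prewellordering of length $\delta_\Gamma^+$.

\begin{theorem}[{Steel \cite[Theorem 8.26]{Ste10}}]\label{gch}
Assume $V=L(\R)$. If $\omega\leq\kappa<\Theta$, every wellordered family of subsets of $\kappa$ has cardinality at most $|\kappa|$.
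\end{theorem}

\subsection{Woodin Cardinals and Iterations}

Let $N$ be a countable premouse with least Woodin cardinal $\delta_N$. We write $\B_N$ for Woodin's extender algebra at $\delta_N$ (see \cite[\S7.2]{Ste10} and \cite[\S1]{Sar21}). Its conditions are the infinitary formulas in $N|\delta_N$, about a real, which cannot be refuted from the following axioms by a proof in $N|\delta_N$. Let $E$ be a total extender on the sequence of $N|\delta_N$, with critical point $\mu$, whose natural length $\nu=\nu(E)$ is inaccessible in $N$. Let $S\in N$ be a set of formulas contained in $N|\mu$. The axioms say that
\begin{equation}\label{axiom}
\text{each formula in } i_E(S)\cap N|\nu \text{ implies } \textstyle\bigvee S.
\end{equation}
The algebra is definable over $N|\delta_N$. A real is \emph{generic} over $N$ if the conditions it satisfies form an $N$-generic filter, and every $N$-generic filter arises in this way. A \emph{generic pair} is the pair of reals given by an $N$-generic filter on $\B_N^2=\B_N\times\B_N$. Both $\B_N$ and $\B_N^2$ are $\delta_N$-c.c.\ in $N$. The second fact is \cite[Lemma 1.2]{Hjo96}.

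Suppose $W$ is a countable premouse with a strategy $\Sigma$ for countable stacks of normal trees based on $W|\delta_W$. An \emph{iterate} is the last model of such a stack according to $\Sigma$ with no drop on its main branch. A \emph{normal iterate} of $N$ is one reached from $N$ by a single normal tree.

\begin{definition}
The pair $(W,\Sigma)$ is a \emph{system} if the following hold.
\begin{enumerate}
\item The tail strategies and the iteration maps $\pi_{N,N'}$ do not depend on the stacks used.
\item Any finitely many iterates have a common normal iterate.
\item The direct limit $M_\infty$ of all iterates is wellfounded.
\end{enumerate}
We write $\pi_{N,\infty}$ for the direct limit maps. The system \emph{captures} a set $A$ if each iterate $N$ has a $Col(\omega,\delta_N)$-term $\tau^N_A$ such that $\tau_A^N[g]=A\cap N[g]$ for all $N$-generic $g$, and $\pi_{N,N'}(\tau_A^N)=\tau_A^{N'}$.
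\end{definition}

By Woodin's genericity iteration, any iterate has a further iterate over which a given real is generic.

\subsection{Suitable Mice}

Assume $V=L(\R)$, and fix $\Gamma_0$ and $\Env$ as above. Let $Lp(a)$ be the union of the sound $a$-premice which project to $a$ and have an $\omega_1$-iteration strategy in $\Delta_{\Gamma_0}$. Being such a premouse is a $\Gamma_0$ property. Let $Lp_\omega(a)$ be the result of applying $Lp$ to $a$ $\omega$ times. A countable premouse $N$ is \emph{suitable} if $N=Lp_\omega(N|\delta_N)$ and no $\xi<\delta_N$ is Woodin in $Lp(N|\xi)$.

By Theorem \ref{classification}(3), any countable subset of $\Env$ extends to a self-justifying system which is contained in $\Env$ and includes a universal $\Gamma_0$ set. The strategy guided by it gives the following theorem (see \cite[Chapter 5]{SS} and \cite[\S2.5]{LNS}).

\begin{theorem}[Woodin]\label{suitable}
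Given countably many sets in $\Env$, there is a system $(W,\Sigma)$ capturing all of them, with $W$ a premouse over a real, all of whose iterates are suitable. Moreover, let $\T$ be a normal tree of limit length on an iterate $N$, according to $\Sigma$, and let $b$ be the branch chosen by $\Sigma$.
\begin{enumerate}
\item If $\delta(\T)$ is not Woodin in $Lp(\M(\T))$, then $b$ is the unique cofinal wellfounded branch with $\Q(b,\T)\trianglelefteq Lp(\M(\T))$.
\item Otherwise $b$ does not drop, $i_b(\delta_N)=\delta(\T)$, and $M^\T_b=Lp_\omega(\M(\T))$.
\end{enumerate}
\end{theorem}

\section{The Cases Without Scales}

In this section we assume $V=L(\R)$ and prove Theorem \ref{main} and case (1) of Theorem \ref{higher}. Sections \ref{generic} and \ref{limit} apply to any system $(W,\Sigma)$, and will be used again for the projective case. They bound the length of a sequence of sets by the size of an antichain in $M_\infty$. Sections \ref{agreement} and \ref{definability} give the means to compute that size.

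\subsection{Generic Points}\label{generic}

Suppose the system captures $E$. Let $\mathbb P\in N$ be a poset of size at most $\delta_N$, and let $\dot x$ be a $\mathbb P$-name for a real. Say $p$ forces $\dot x\in E$ if $\dot x[G]\in E$ for all $N$-generic $G\ni p$. Since $\mathbb P\times Col(\omega,\delta_N)$ is equivalent to $Col(\omega,\delta_N)$, this relation is uniformly definable in $N$ from $\tau^N_E$. For the same reason, every generic filter contains a condition forcing $\dot x\in E$ or one forcing $\dot x\notin E$.

A \emph{generic point} is a generic real or a generic pair, according as we use $\mathbb P=\B_N$ or $\mathbb P=\B_N^2$. Let $\chi$ be a norm on a set $E$ of points. A condition $p$ \emph{decides} $\chi$ if the generic points satisfying $p$ all lie in $E$ and all have the same norm. We call this norm the \emph{value} $\chi(p)$.

\begin{lemma}\label{decide}
Suppose the system captures the prewellordering of $\chi$.
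\begin{enumerate}
\item The set of deciding conditions and the relation $\chi(p)\leq\chi(p')$ belong to $N$, and are moved correctly by iteration maps.
\item Every generic point in $E$ satisfies a deciding condition.
\end{enumerate}
\end{lemma}

\begin{proof}
For any two generic points satisfying $p$, there is a third which is mutually generic with each. So $p$ decides $\chi$ if and only if $(p,p)$ forces that both points lie in $E$ and have the same norm. The comparison of values is likewise forced by $(p,p')$. This gives (1).

For (2), it suffices to show that deciding conditions are dense below any $p$ forcing membership in $E$. Under $AD$ all sets have the Baire property and wellordered unions of meager sets are meager. So there is $p'\leq p$ such that $\chi$ is constant on comeager many generics below $p'$. No extension of $(p',p')$ can then force the two norms to differ. Hence $p'$ decides $\chi$.
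\end{proof}

The values themselves need not be preserved by iteration maps.

\begin{definition}
Suppose the system captures $U\subseteq\R\times\R$. A set $\A\in N|\delta_N$ of pairs of formulas \emph{represents} $U$ over $N$ if the generic pairs in $U$ are exactly the generic pairs satisfying some member of $\A$.
\end{definition}

This is a first-order property of $\A$ and $\tau_U^N$, so iteration maps preserve it.

Now let $\varphi$ be a norm on $U$ whose prewellordering is captured. Let $F^N_\zeta$ be the set of conditions in $\B_N^2$ which decide $\varphi$ with value $\zeta$. For $F\subseteq\B_N^2$, form an antichain $g(F)$ by running through $F$ in the order of construction $<_N$ and keeping each condition which is incompatible with all those kept earlier. The \emph{canonical antichain} for $\varphi$ is
\[
\A_N=\bigcup_\zeta g(F_\zeta^N).
\]
Conditions with different values are incompatible, so $\A_N$ is an antichain. By Lemma \ref{decide}(1) it belongs to $N$, and $\pi_{N,N'}(\A_N)=\A_{N'}$. By the chain condition it belongs to $N|\delta_N$. Every deciding condition is compatible with a member of $\A_N$, so Lemma \ref{decide}(2) shows that $\A_N$ represents $U$.

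\subsection{The Direct Limit}\label{limit}

\begin{definition}
Let $\langle A_\alpha:\alpha<\lambda\rangle$ be a sequence of distinct sections of $U$. A \emph{presentation} of it consists of a scale $\langle\psi_j:j<\omega\rangle$ on some set $B$, an integer $m$, and a set $D\subseteq\{w:(w)_0\in B\}$, with the following property. Define $\chi_j(w)=\psi_j((w)_0)$ for $w\in D$. Then $\chi_m$ maps $D$ onto $\lambda$, and $U^w=A_{\chi_m(w)}$ for all $w\in D$.

The system \emph{captures} the presentation if it captures $U$, $D$ and the prewellorderings of all the $\chi_j$.
\end{definition}

Fix a captured presentation and write $\chi=\chi_m$. Lemma \ref{decide} applies to each $\chi_j$, whether or not its range is an ordinal.

\begin{lemma}\label{monotone}
If $p\in\B_N$ decides $\chi$ and $N'$ is an iterate of $N$, then $\chi(p)\leq\chi(\pi_{N,N'}(p))$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_{N,N'}$. Take a generic real $w$ satisfying $p$. Choose conditions $p\geq p_0\geq p_1\geq\cdots$ satisfied by $w$ such that $p_k$ specifies $(w)_0{\upharpoonright}k$ and decides $\chi_0,\dots,\chi_k$. Let $w_k$ be generic over $N'$ and satisfy $\pi(p_k)$.

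Then $(w_k)_0$ converges to $(w)_0$. For each $j$, the condition $\pi(p_j)$ decides $\chi_j$, so $\psi_j((w_k)_0)$ is constant for $k\geq j$. For $j=m$ the constant is $\chi(\pi(p))$. The lower semicontinuity of the scale gives $\chi(p)=\psi_m((w)_0)\leq\chi(\pi(p))$.
\end{proof}

Call $(N,p)$ \emph{$\alpha$-stable} if $p$ decides $\chi$ and $\chi(\pi_{N,N'}(p))=\alpha$ for every iterate $N'$ of $N$, including $N$ itself. This plays the role of the stable mice of \cite{Sar21} and \cite{LNS}.

\begin{lemma}\label{stable}
For each $\alpha<\lambda$ there is an $\alpha$-stable pair.
\end{lemma}

\begin{proof}
Make a real $w\in D$ with $\chi(w)=\alpha$ generic. By Lemma \ref{decide}(2), this shows that every iterate has a further iterate containing a condition of value $\alpha$.

For a deciding condition $p\in\B_N$, let $o_N(p)$ be the order type of the set of values below $\chi(p)$ taken by conditions in $\B_N$. The function $o_N$ is in $N$ and is moved correctly. Among all pairs $(N,p)$ with $\chi(p)=\alpha$, choose one minimizing $\pi_{N,\infty}(o_N(p))$.

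Suppose it is not stable. By Lemma \ref{monotone}, there is $N'$ with $\chi(\pi_{N,N'}(p))>\alpha$. Take an iterate $N''$ of $N'$ containing a condition $p''$ of value $\alpha$. By Lemma \ref{monotone} again, $\chi(\pi_{N,N''}(p))>\alpha$. So $o_{N''}(p'')<\pi_{N,N''}(o_N(p))$, which contradicts minimality.
\end{proof}

\begin{theorem}\label{counting}
Suppose the system captures a presentation of $\langle A_\alpha:\alpha<\lambda\rangle$, and $\A$ represents $U$ over $W$. Then $|\lambda|\leq\max(\aleph_0,|\pi_{W,\infty}(\A)|)$.
\end{theorem}

\begin{proof}
For an iterate $N$ and $p\in\B_N$, let
\[
S_N(p)=\{(q,r)\in\pi_{W,N}(\A): r\wedge p\in\B_N\}.
\]

\begin{claim}
Suppose $\chi(p)=\alpha$ and $x$ is generic over $N$. Then $x\in A_\alpha$ if and only if $x$ satisfies $q$ for some $(q,r)\in S_N(p)$.
\end{claim}

\begin{proof}
Suppose $x\in A_\alpha$. Take $w$ satisfying $p$ and generic over $N[x]$. Then $U^w=A_\alpha$, so $(x,w)$ is a generic pair in $U$. It satisfies some $(q,r)\in\pi_{W,N}(\A)$, and $w$ witnesses that $r\wedge p$ is a condition.

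Conversely, suppose $x$ satisfies $q$ and $(q,r)\in S_N(p)$. Take $w$ satisfying $r\wedge p$ and generic over $N[x]$. Then $(x,w)\in U$, so $x\in U^w=A_\alpha$.
\end{proof}

Let $S_\alpha$ be the least set in $M_\infty$ of the form $\pi_{N,\infty}(S_N(p))$ with $(N,p)$ $\alpha$-stable. Suppose $S_\alpha=S_\beta$, and let $x$ be any real. Move the two stable pairs to a common iterate over which $x$ is generic. There they give the same set, and they still have values $\alpha$ and $\beta$. By the claim, $x\in A_\alpha$ if and only if $x\in A_\beta$. Hence $\alpha=\beta$.

So $\lambda$ injects into the power set of the wellorderable set $\pi_{W,\infty}(\A)$, whose cardinality is less than $\Theta$. Apply Theorem \ref{gch}.
\end{proof}

\subsection{A Branch Agreement Lemma}\label{agreement}

We first extend \eqref{axiom} to pairs. This is a local form of Hjorth's chain condition.

\begin{lemma}\label{pairs}
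Let $E,\mu,\nu$ be as in \eqref{axiom}, and let $S\in N$ be a set of pairs of formulas contained in $N|\mu$. Then every condition $(q,r)\in i_E(S)\cap N|\nu$ of $\B_N^2$ is compatible with a member of $S$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of formulas $r'\in N|\mu$ with $r\wedge r'\in\B_N$, and let $Z$ be the set of all other formulas in $N|\mu$. If $r\in i_E(Z)$, then $r$ implies $\bigvee Z$ by \eqref{axiom}. This is impossible, since $r$ is consistent and refutes each member of $Z$. So $r\in i_E(Y)$.

Let $S'=\{q':(\exists r'\in Y)\,(q',r')\in S\}$. Then $q\in i_E(S')$. By \eqref{axiom}, $q$ is compatible with some $q'\in S'$. Any $r'\in Y$ with $(q',r')\in S$ completes the required pair.
\end{proof}

Let $\T$ be a normal tree of limit length on $N$, based on $N|\delta_N$. Call a cofinal branch $c$ \emph{full} if it does not drop and, for each $\eta<\delta_N$, there is $\xi\in c$ with $i_{0,\xi}(\eta)<\crit(i_{\xi,c})$. We do not require $c$ to be wellfounded. Each $i_{0,\xi}$ is continuous at $\delta_N$. So a full branch induces an elementary embedding $i_c:N|\delta_N\to\M(\T)$. The branch in Theorem \ref{suitable}(2) is full.

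\begin{lemma}\label{branches}
Let $b$ and $c$ be full branches of $\T$, and suppose $\M(\T)=Q|\delta_Q$ for a premouse $Q$. Let $\A\in N|\delta_N$ be an antichain of $\B_N^2$, and let $s\in\A$. If $i_c(s)\in i_b(\A)$, then $i_c(s)=i_b(s)$.
\end{lemma}

\begin{proof}
Put $t=i_c(s)$. Both $i_b(\A)$ and $i_c(\A)$ are antichains of $\B_Q^2$ containing $t$. Assume $b\neq c$, and let $\gamma=\max(b\cap c)$.

We use the overlapping pattern of Martin and Steel (see \cite{MS94} and the proof of \cite[Theorem 6.10]{Ste10}). Write $E_\xi$ for the extenders of $\T$. Let $\alpha_0+1$ be the least element of $b\cup c$ above $\gamma$. The construction is symmetric in the two branches, so suppose $\alpha_0+1\in b$. Let $\beta_n+1$ be the least element of $c$ above $\alpha_n+1$, and let $\alpha_{n+1}+1$ be the least element of $b$ above $\beta_n+1$. Normality gives
\[
\crit(E_{\beta_0})<\nu(E_{\alpha_0})\leq\crit(E_{\alpha_1})<\nu(E_{\beta_0})\leq\crit(E_{\beta_1})<\nu(E_{\alpha_1})\leq\cdots,
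\]
and these ordinals are cofinal in $\delta(\T)$.

Let $F_0,F_1,\dots$ be the list $E_{\beta_0},E_{\alpha_1},E_{\beta_1},\dots$, preceded by $E_{\alpha_0}$ if $\crit(E_{\alpha_0})<\crit(E_{\beta_0})$. Put $\mu_n=\crit(F_n)$. Then $\mu_n<\mu_{n+1}<\nu(F_n)$. The extenders $E_{\alpha_0}$ and $E_{\beta_0}$ are the first ones used on the two branches after $\gamma$. So both $i_{\gamma,b}$ and $i_{\gamma,c}$ are the identity on $Q|\mu_0$.

Neither branch drops, so each $\mu_n$ is inaccessible in $Q$. By the initial segment condition, the trivial completion $G_n$ of $F_n{\upharpoonright}\mu_{n+1}$ is a total extender on the sequence of $Q|\delta_Q$, with natural length $\mu_{n+1}$. Thus $G_n$ is one of the extenders in \eqref{axiom}.

Let $e\in\{b,c\}$ be the branch on which $F_n$ is used. The part of $i_e$ starting with $F_n$ has critical point $\mu_n$. The part after $F_n$ has critical point at least $\nu(F_n)>\mu_{n+1}$. Therefore
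\[
i_e(\A)\cap Q|\mu_{n+1}=i_{G_n}\bigl(i_e(\A)\cap Q|\mu_n\bigr)\cap Q|\mu_{n+1}.
\]
Suppose $t$ belongs to $Q|\mu_{n+1}$ but not to $Q|\mu_n$. By Lemma \ref{pairs}, $t$ is compatible with a member of $i_e(\A)\cap Q|\mu_n$. That member differs from $t$, which contradicts that $i_e(\A)$ is an antichain.

Since the $\mu_n$ are cofinal in $\delta_Q$, it follows that $t\in Q|\mu_0$. Now $t=i_{\gamma,c}(i_{0,\gamma}(s))$, and $i_{\gamma,c}$ has critical point at least $\mu_0$. Hence $i_{0,\gamma}(s)=t$, and $i_b(s)=i_{\gamma,b}(t)=t$.
\end{proof}

\subsection{Definability in Suitable Mice}\label{definability}

Let $(W,\Sigma)$ be a system as in Theorem \ref{suitable}, capturing the prewellordering of a norm $\varphi$ on $U\subseteq\R\times\R$. Let $\A_N$ be the canonical antichain for $\varphi$, and put $\A_\infty=\pi_{W,\infty}(\A_W)$.

Let $\Iter(N,\T,Q)$ say the following. First, $\T$ is a countable normal tree on $N$ based on $N|\delta_N$. Second, at each limit $\xi<lh(\T)$, the $\Q$-structure of the branch chosen exists and is an initial segment of $Lp(\M(\T{\upharpoonright}\xi))$. Third, one of these holds:
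\begin{itemize}
\item $\T$ has last model $Q$, and its main branch does not drop;
\item $\T$ has limit length, $\delta(\T)$ is Woodin in $Lp(\M(\T))$, and $Q=Lp_\omega(\M(\T))$.
\end{itemize}
The relation $P\trianglelefteq Lp(a)$ is in $\Gamma_0$, and $Lp(a)\trianglelefteq P$ is in $\Gamma_0^c$. So $\Iter$ is a countable Boolean combination of $\Gamma_0$ sets. By Theorem \ref{suitable}, if $N$ is an iterate, then $Q$ is a normal iterate of $N$ exactly when $\Iter(N,\T,Q)$ holds for some $\T$.

Let $\Emb(N,\T,s,t)$ say that either $\T$ has a last model and its main branch sends $s$ to $t$, or $\T$ has limit length and some full branch sends $s$ to $t$. This relation is $\Sigma^1_1$. Lemma \ref{branches} immediately gives the following.

\begin{corollary}\label{certify}
Suppose $N$ is an iterate, $\Iter(N,\T,Q)$ holds, $s\in\A_N$ and $t\in\A_Q$. Then $\pi_{N,Q}(s)=t$ if and only if $\Emb(N,\T,s,t)$.
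\end{corollary}

So the iteration map can be computed on $\A_N$ without knowing the last branch, provided we can recognize members of $\A_Q$. To do that, fix a pointclass $\Lambda\supseteq\Gamma_0\cup\Gamma_0^c$ closed under $\exists^\R$ and under countable unions and intersections. Let $C\subseteq U$ be a union of levels of $\varphi$, and assume:
\begin{itemize}
\item[$(*)$] There are relations $\sim$ and $\not\sim$ in $\Lambda$ such that, whenever $v\in C$, $u\sim v$ holds exactly when $u\in U$ and $\varphi(u)=\varphi(v)$, and $u\not\sim v$ holds exactly when this fails.
\end{itemize}
Let $\Good(Q,v,F)$ say that $F\subseteq\B_Q^2$ and
\begin{enumerate}
\item each extension of each $t\in F$ is satisfied by a generic pair $u$ with $u\sim v$;
\item each condition $t\notin F$ is satisfied by a generic pair $u$ with $u\not\sim v$.
\end{enumerate}
Genericity over a countable model is a Borel property, so $\Good\in\Lambda$.

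\begin{lemma}\label{good}
If $Q$ is an iterate and $v\in C$, then $\Good(Q,v,F)$ holds if and only if $F=F^Q_{\varphi(v)}$.
\end{lemma}

\begin{proof}
The set $F^Q_{\varphi(v)}$ satisfies both clauses, and clause (2) implies $F^Q_{\varphi(v)}\subseteq F$. Suppose $t\notin F^Q_{\varphi(v)}$. Then some generic pair satisfying $t$ is outside $U$ or has a different norm. By Lemma \ref{decide}, some extension of $t$ forces the generic pair out of $U$ or has a value other than $\varphi(v)$. So clause (1) implies $t\notin F$.
\end{proof}

Let $\A_Q(C)$ be the set of members of $\A_Q$ whose values lie in $\varphi[C]$. Let $X$ be the set of triples $a=(\T,N,s)$ with $\Iter(W,\T,N)$ and $s\in\A_N(C)$. For such a triple put $|a|=\pi_{N,\infty}(s)$.

For $a=(\T,N,s)$ and $a'=(\T',N',s')$ in $X$, write $a\prec a'$ if there is a common normal iterate $Q$ of $N$ and $N'$ such that $\pi_{N,Q}(s)$ and $\pi_{N',Q}(s')$ both lie in $\A_Q(C)$ and $\pi_{N,Q}(s)<_Q\pi_{N',Q}(s')$. Define $a\preceq a'$ in the same way with $\leq_Q$.

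\begin{lemma}\label{order}
Assume $(*)$ and $C\in\Lambda$.
\begin{enumerate}
\item $X$, $\prec$ and $\preceq$ are in $\Lambda$, and $\prec$ is wellfounded.
\item If the system captures $C$, then $\preceq$ is a prewellordering of $X$ with strict part $\prec$. Its length is the order type of $\pi_{W,\infty}(\A_W(C))$ under $<_{M_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{good}, for an iterate $Q$ we have $t\in\A_Q(C)$ if and only if
\[
(\exists v\in C)(\exists F)\,[\Good(Q,v,F)\wedge t\in g(F)].
\]
This condition is in $\Lambda$, so $X\in\Lambda$. By Corollary \ref{certify}, $a\prec a'$ holds if and only if $a,a'\in X$ and there are $\mathcal S,\mathcal S',Q$ and $t<_Qt'$ in $\A_Q(C)$ with
\[
\Iter(N,\mathcal S,Q),\quad \Iter(N',\mathcal S',Q),\quad \Emb(N,\mathcal S,s,t),\quad \Emb(N',\mathcal S',s',t').
\]
So $\prec$ is in $\Lambda$, and likewise $\preceq$. Since $a\prec a'$ implies $|a|<_{M_\infty}|a'|$, the relation $\prec$ is wellfounded.

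If $C$ is captured, the sets $\A_N(C)$ are moved correctly. Then $a\preceq a'$ if and only if $|a|\leq_{M_\infty}|a'|$, and similarly for $\prec$. Every iterate has a further iterate which is a normal iterate of $W$. So the range of $a\mapsto|a|$ is all of $\pi_{W,\infty}(\A_W(C))$.
\end{proof}

\subsection{Main Theorem}

We now prove Theorem \ref{main} and case (1) of Theorem \ref{higher}. The lower bounds are immediate. Every ordinal below $\delta_\Gamma$ is reached by the initial segments of a prewellordering in $\Delta_\Gamma$. If $\Gamma$ is $\Pi^1_1$-like, then $\Delta_\Gamma$ reaches $\delta_\Gamma$ by Fact \ref{pi11}, and hence reaches every ordinal below $\delta_\Gamma^+$.

We prove the upper bounds for every $\Gamma$ of the three kinds which lies in a gap. This is enough, for the following reason. By Theorem \ref{classification}, any other counterexample would contain $\Sigma^2_1\cup\Pi^2_1$. Some $J_\gamma(\R)$ would then satisfy a large finite fragment of $ZF+AD+DC+V=L(\R)$ together with the existence of such a counterexample. By $\Sigma_1$ reflection we may take $\gamma<\delta^2_1$. The ordinal $(\delta^2_1)^{J_\gamma(\R)}$ begins an admissible gap extending at least to $\gamma$, and the reflected pointclass lies in this gap. By the Coding Lemma, $J_\gamma(\R)$ contains all bounded subsets of its $\Theta$, so it computes successor cardinals below its $\Theta$ correctly. The reflected pointclass is therefore a genuine counterexample which lies in a gap.

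So let $\Gamma$ lie in a gap, and write $\delta=\delta_\Gamma$. Suppose $\langle A_\alpha:\alpha<\lambda\rangle$ is a sequence of distinct sections of a set $U\in\Gamma$, where $\lambda\leq\delta^+$. Replacing $U$ by $\{(x,w):(x,(w)_1)\in U\}$, we may assume $U^w$ depends only on $(w)_1$.

\begin{lemma}\label{presentation}
The sequence has a presentation for which $D$ and the prewellorderings of the $\chi_j$ are in $\Env$.
\end{lemma}

\begin{proof}
Let $\leq$ be a prewellordering in $\Env$ of length $\delta^+$. Choose $B\in\Env$ which is not $\Sigma^1_1$ relative to $\leq$. Take a scale $\langle\psi_j\rangle$ on $B$ as in Theorem \ref{classification}(3). Since $B$ is not $\delta^+$-Suslin, some $\psi_m$ has length greater than $\lambda$. Apply the Coding Lemma to the first $\lambda$ levels of $\psi_m$, with $Z_\alpha=\{y:U^w=A_\alpha\text{ whenever }(w)_1=y\}$. This gives a set in $\Env$. Let $D$ consist of the $w$ for which $((w)_0,(w)_1)$ is in this set.
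\end{proof}

In each case below we specify a norm $\varphi$ on $U$. We then use Theorem \ref{suitable} to obtain a system capturing the presentation, the prewellordering of $\varphi$, and any other sets named at the start of the case. By Theorem \ref{counting}, it remains only to bound $|\A_\infty|$.

\medskip
\noindent\textbf{Case 1:} $\Gamma$ is $\Pi^1_1$-like and $U\in\Delta_\Gamma$.

Let $\varphi$ be constant. Apply Lemma \ref{order} with $\Lambda=\Gamma^c$ and $C=U$. The relation $\prec$ is a wellfounded relation in $\Gamma^c$ whose rank is the order type of $\A_\infty$. So $|\A_\infty|<\delta$ by Fact \ref{pi11}, and hence $\lambda<\delta$.

This proves case (1) of Theorem \ref{higher}. Indeed, suppose a pointclass is properly contained in $\Delta_\Gamma$, and choose $H\in\Delta_\Gamma$ outside it. By Wadge's Lemma, each of its members is a Lipschitz preimage of $\R\setminus H$. These preimages are the sections of a single set $U\in\Delta_\Gamma$.

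\medskip
\noindent\textbf{Case 2:} $\Gamma$ is $\Pi^1_1$-like and $U$ is universal for $\Gamma$.

Let $\varphi$ be a $\Gamma$-norm, and let $\Lambda=\Gamma^c$. Define $u\sim v$ by $\neg(u<^*v)\wedge\neg(v<^*u)$, and $u\not\sim v$ by $\neg(u\leq^*v\wedge v\leq^*u)$. Then $(*)$ holds for $C=U$, and so for every smaller $C$.

\begin{claim}\label{bounded}
Let $N$ be an iterate and $s\in\A_N$. The values $\varphi(\pi_{N,Q}(s))$, as $Q$ ranges over the normal iterates of $N$, are bounded below $\delta$.
\end{claim}

\begin{proof}
Let $\Low(Q,t,v)$ say that $t\in\B_Q^2$ and that, for every generic pair $u$ satisfying $t$,
\[
u<^*v\quad\text{and}\quad(\forall F)\,[\Good(Q,u,F)\rightarrow t\in g(F)].
\]
This relation is in $\Gamma$. Suppose $Q$ is an iterate. By Lemma \ref{good}, $\Low(Q,t,v)$ holds if and only if $t\in\A_Q$ and either $v\notin U$ or $\varphi(t)<\varphi(v)$.

Let $\theta(\T,Q,v)$ be the statement
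\[
(\exists t\in Q)\,[\Emb(N,\T,s,t)\wedge\Low(Q,t,v)].
\]
The quantifier on $t$ ranges over a countable set, and $\Emb\in\Delta_\Gamma$, so $\theta$ is in $\Gamma$. Suppose $\Iter(N,\T,Q)$. By Corollary \ref{certify}, $\theta(\T,Q,v)$ holds if and only if $v\notin U$ or $\varphi(\pi_{N,Q}(s))<\varphi(v)$. If the values were unbounded, we would have
\[
v\in U\iff(\exists\T,Q)\,[\Iter(N,\T,Q)\wedge\neg\theta(\T,Q,v)].
\]
This would put $U$ in $\Gamma^c$, a contradiction.
\end{proof}

By Lemma \ref{decide}(1), comparison of values induces a prewellordering $\sqsubseteq$ of $\A_\infty$.

\begin{claim}
For each $e\in\A_\infty$, the set $I=\{e'\in\A_\infty:e'\sqsubseteq e\}$ has cardinality less than $\delta$.
\end{claim}

\begin{proof}
Write $e=\pi_{N,\infty}(s)$, and let $\zeta<\delta$ be a bound given by Claim \ref{bounded}. Apply Lemma \ref{order} to $C=\{u\in U:\varphi(u)\leq\zeta\}$, which is in $\Delta_\Gamma$.

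Each $e'\in I$ has the form $\pi_{Q,\infty}(t)$, where $Q$ is a normal iterate of both $W$ and $N$. Then $\varphi(t)\leq\varphi(\pi_{N,Q}(s))\leq\zeta$. So $e'=|a|$ for some $a=(\T,Q,t)\in X$.

Now let $a=(\T,Q,t)$ and $a'=(\T',Q',t')$ be any two members of $X$ with $|a|,|a'|\in I$ and $|a|<_{M_\infty}|a'|$. Take a common normal iterate $Q''$ of $N$, $Q$ and $Q'$. The images of $t$ and $t'$ in $Q''$ have values at most $\varphi(\pi_{N,Q''}(s))\leq\zeta$. Hence $a\prec a'$.

It follows that the order type of $I$ under $<_{M_\infty}$ is at most the rank of $\prec$. That rank is less than $\delta$ by Fact \ref{pi11}.
\end{proof}

Wellorder $\A_\infty$ by $\sqsubseteq$, breaking ties with $<_{M_\infty}$. Every proper initial segment has cardinality less than $\delta$, so $|\A_\infty|\leq\delta$. Hence $\lambda<\delta^+$.

\medskip
\noindent\textbf{Case 3:} $\Gamma$ is $\Sigma^1_2$-like and $U$ is universal for $\Gamma$.

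Let $\varphi$ be a $\Gamma$-norm. Take $\Lambda=\Gamma$ and $C=U$. Define $u\sim v$ by $u\leq^*v\wedge v\leq^*u$, and $u\not\sim v$ by $u<^*v\vee v<^*u$. By Lemma \ref{order}, $X$, $\prec$ and $\preceq$ are in $\Gamma$.

Write $X=\{a:(\exists y)\,(a,y)\in Y\}$ with $Y\in\Delta_\Gamma$. Prewellorder $Y$ by comparing first coordinates under $\preceq$. This prewellordering is in $\Gamma$. So is its complement, because a comparison fails exactly when one of the two points is outside $Y$ or the reverse strict inequality holds. Its length is the order type of $\A_\infty$, so $|\A_\infty|<\delta$. Since $\delta$ is a cardinal, $\lambda<\delta$.

\medskip
\noindent\textbf{Case 4:} $\Gamma$ is of type I, with $\D$ as in the definition, and $U$ is universal for $\Gamma$.

Write $U$ as a disjoint union of sets $U_n\in\D$, all to be captured, and let the levels of $\varphi$ be the $U_n$.

We have $\Gamma_0\subseteq\D$. Otherwise Wadge's Lemma would give $\D\subseteq\Gamma_0$, and hence $\Gamma\subseteq\Gamma_0$. Let $\Lambda_n\subseteq\D$ be the class of sets which are $\Sigma^1_1$ relative to $U_n$ and a universal $\Gamma_0$ set. Lemma \ref{order}, applied to $\Lambda_n$ and $C=U_n$, gives a prewellordering in $\D$ whose length is the order type of $\pi_{W,\infty}(\A_W(U_n))$.

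These countably many sets cover $\A_\infty$. The ordered sum of the prewellorderings, placed on disjoint clopen sets, is a countable union of sets in $\D$, and so is its complement. Thus $|\A_\infty|<\delta$, and $\lambda<\delta$. This completes the proof of Theorem \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{suslin}]
Let $\mathcal B$ be the smallest class described. It is a pointclass, and $\mathcal B\subseteq\Delta_\Gamma$ by Fact \ref{pi11}. Suppose the inclusion is proper. By Theorem \ref{higher}, every wellordered family in $\mathcal B$ has fewer than $\delta_\Gamma$ distinct members. So $\mathcal B$ is closed under all wellordered unions, and contains every $\infty$-Borel set. But every set of reals in $L(\R)$ is $\infty$-Borel, by a theorem of Woodin (see \cite{Lar23}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{thin}]
By Woodin's dichotomy (see \cite{CK11}), $\R/E$ is wellorderable. The classes are distinct sets, all in $\Gamma$ or all in $\Gamma^c$. Apply Theorem \ref{main}.
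\end{proof}

\section{The Projective Cases and Open Problems}

\subsection{The Projective Cases}

Here we prove case (2) of Theorem \ref{higher}. Fix $n\geq1$ and put $\delta=\delta^1_{2n+1}$. Suppose toward a contradiction that a pointclass properly contained in $\Delta^1_{2n+1}$ contains distinct sets $\langle A_\alpha:\alpha<\delta\rangle$. By the Coding Lemma the sequence is in $L(\R)$, so we may assume $V=L(\R)$. As in Case 1, the $A_\alpha$ are sections of a set $U\in\Delta^1_{2n+1}$, and we may assume $U^w$ depends only on $(w)_1$.

For a real $z$, the mouse $M^\#_{2n}(z)$ with its unique strategy forms a system (see \cite[\S1]{Sar21}). We use two further standard facts. The first is due to Woodin and the second to Steel. See \cite{Ste95} and \cite[\S1]{Sar21}. For an iterate $N$ of $M^\#_{2n}(z)$, let $N^-$ be $N$ cut at the critical point of its top extender.

\begin{fact}\label{correct}
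For each $\Pi^1_{2n+1}$ formula $\phi$ there is a formula $\phi^*$ with the following property. Let $P$ be a countable, iterable $z$-premouse satisfying $ZFC$ with exactly $2n$ Woodin cardinals. Let $g\subseteq Col(\omega,\delta_P)$ be $P$-generic, and let $x\in P[g]$. If $P[g]\models\phi^*(x,z)$, then $\phi(x,z)$ holds. The converse holds when $P=N^-$ for an iterate $N$ of $M^\#_{2n}(z)$.
\end{fact}

In particular, the system captures all Boolean combinations of $\Pi^1_{2n+1}(z)$ sets.

\begin{fact}\label{qstructures}
Let $\T$ be a countable normal tree of limit length on an iterate $N$, according to the strategy and based on $N|\theta$ for some cardinal $\theta<\delta_N$ of $N$. The strategy chooses the unique cofinal wellfounded branch $b$ such that $\Q(b,\T)$ exists and, above $\delta(\T)$, is $(2n-1)$-small and $\Pi^1_{2n}$-iterable. This condition on $(\T,b)$ is $\Pi^1_{2n}$.
\end{fact}

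\begin{lemma}
For some real $z$, the set $U$ is $\Delta^1_{2n+1}(z)$ and the system of $M^\#_{2n}(z)$ captures a presentation of $\langle A_\alpha:\alpha<\delta\rangle$.
\end{lemma}

\begin{proof}
Let $\langle\psi_j\rangle$ be a $\Pi^1_{2n+1}$-scale on a complete $\Pi^1_{2n+1}$ set $B$, and take $m=0$. Define $Z_\alpha$ as in Lemma \ref{presentation}. Let $\langle G_e:e\in\R\rangle$ be a universal parametrization of the $\Sigma^1_{2n+1}$ subsets of $\R^2$. Call $e$ a \emph{$\beta$-code} if $G_e$ is contained in $\bigcup_{\alpha\leq\beta}\psi_0^{-1}(\alpha)\times Z_\alpha$ and meets every term of this union. The Coding Lemma gives a $\beta$-code for each $\beta<\delta$.

Consider the game in which I plays $v$ and II plays $e$. Player II wins if $v\notin B$, or if $e$ is a $\beta$-code for some $\beta\geq\psi_0(v)$. The plays produced by a winning strategy for I would form a $\Sigma^1_1$ subset of $B$. Their norms would be bounded by some $\beta$, and II could win by playing a $\beta$-code. So II has a winning strategy $\sigma$. Let
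\[
D=\{w:(w)_2\in B\text{ and }((w)_0,(w)_1)\in G_{\sigma((w)_2)}\}.
\]
This gives a presentation. For a sufficiently large $z$, the set $D$ and the prewellorderings of the $\chi_j$ are Boolean combinations of $\Pi^1_{2n+1}(z)$ sets.
\end{proof}

Fix such a $z$, and let $W=M^\#_{2n}(z)$. Let $\kappa$ be the least cardinal which is $<\delta_W$-strong in $W$. We will find a single set in $W|\kappa$ which represents $U$. The first step is that generic pairs remain generic over smaller models.

\begin{lemma}\label{smaller}
Let $P\in W|\delta_W$ be a premouse satisfying $ZFC$ with a Woodin cardinal. Suppose $\eta=\delta_P$ is inaccessible in $W$ and $P|\eta=W|\eta$. Then every generic pair over $W$ is a generic pair over $P$.
\end{lemma}

\begin{proof}
The axioms of $\B_P$ are among those of $\B_W$. So every condition of $\B_W$ lying in $W|\eta$ is a condition of $\B_P$. It suffices to show that each maximal antichain $\mathcal C\in P$ of $\B_P^2$ is predense in $\B_W^2$, after discarding its members which are inconsistent in $W$. By the chain condition, $\mathcal C\subseteq W|\mu$ for some cardinal $\mu<\eta$.

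Let $(q,r)\in\B_W^2$. Let $q^*$ be the conjunction of the negations of all formulas in $W|\mu$ which are incompatible with $q$ in $\B_W$. Then $q^*\in W|\eta$, and $q$ implies $q^*$. So $q^*\in\B_P$. Define $r^*$ from $r$ in the same way. Some $(q',r')\in\mathcal C$ is compatible with $(q^*,r^*)$ in $\B_P^2$. Then $q'$ is not one of the formulas negated in $q^*$, so it is compatible with $q$ in $\B_W$. Likewise $r'$ is compatible with $r$.
\end{proof}

\begin{lemma}\label{reflect}
Some $\A\in W|\kappa$ represents $U$ over $W$.
\end{lemma}

\begin{proof}
For an iterate $N$, call $(P,\A)\in N|\delta_N$ \emph{adequate in $N$} if
\begin{enumerate}
\item $P$ is a premouse satisfying $ZFC$ with a Woodin cardinal, $\delta_P$ is inaccessible in $N$, $P|\delta_P=N|\delta_P$, and $\A\in P|\delta_P$;
\item a generic pair over $P$ is in $U$ if and only if it satisfies a member of $\A$.
\end{enumerate}
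Clause (2) is a $\Pi^1_{2n+1}(z)$ property of a real coding $(P,\A)$. So by Fact \ref{correct}, adequacy is uniformly definable in the iterates.

We first find an adequate pair in $W$. Let $\A$ be the canonical antichain over $W$ for the constant norm on $U$. Let $\phi_1$ and $\phi_0$ be $\Pi^1_{2n+1}$ formulas defining $U$ and its complement from $z$. By Fact \ref{correct}, $W^-$ satisfies the following statement: in the collapse of $\delta_W$, a generic pair satisfies $\phi_1^*$ if it satisfies a member of $\A$, and satisfies $\phi_0^*$ otherwise.

Choose $\eta<\delta_W$, inaccessible in $W$, such that the Skolem hull of $\eta\cup\{\A\}$ in $W^-$ meets $\delta_W$ in exactly $\eta$. Let $P$ be the transitive collapse of this hull. Then $(P,\A)\in W|\delta_W$ and clause (1) holds. The model $P$ satisfies the same statement as $W^-$, and it is iterable because it embeds into $W^-$. So clause (2) follows from Fact \ref{correct}.

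Now take a total extender $E$ on the sequence of $W|\delta_W$ with critical point $\kappa$, whose natural length is a cardinal $\nu$ with $(P,\A)\in W|\nu$. Let $N=Ult(W,E)$. Then $N$ is an iterate, $(P,\A)$ is adequate in $N$, and $(P,\A)\in N|i_E(\kappa)$. By elementarity, some pair in $W|\kappa$ is adequate in $W$. Its second coordinate represents $U$ over $W$, by Lemma \ref{smaller}.
\end{proof}

Fix $\A$ as in Lemma \ref{reflect}. No cardinal below $\kappa$ is $<\kappa$-strong in $W$. So there is a successor cardinal $\theta<\kappa$ of $W$ which is a cutpoint of $W$, with $\A\in W|\theta$.

\begin{lemma}\label{small}
$\pi_{W,\infty}(\theta)<\delta$.
\end{lemma}

\begin{proof}
Consider pairs $(\mathcal S,\xi)$ of the following kind. The first coordinate is a finite stack of countable normal trees on $W$, based on $W|\theta$ and according to the strategy, with no drop on its main branch. The second is an ordinal at most the image of $\theta$. Put $(\mathcal S',\xi')\prec(\mathcal S,\xi)$ if $\mathcal S'$ extends $\mathcal S$ and $\xi'$ is less than the image of $\xi$.

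This relation is wellfounded, since $M_\infty$ is. It is $\Sigma^1_{2n+1}$ by Fact \ref{qstructures}. So its rank is less than $\delta$.

Let $N$ be the last model of $\mathcal S$. Since $\theta$ is a cutpoint, a normal tree on $N$ splits into a part based on the image of $W|\theta$ and a part above the resulting image of $\theta$. The second part moves no ordinal up to that image. Hence every ordinal below $\pi_{N,\infty}(\xi)$ is represented by a $\prec$-predecessor of $(\mathcal S,\xi)$. By induction, the rank of $(\mathcal S,\xi)$ is at least $\pi_{N,\infty}(\xi)$. Apply this to the empty stack and $\xi=\theta$.
\end{proof}

Theorem \ref{counting} and Lemma \ref{small} now give $\delta\leq|\pi_{W,\infty}(\theta)|<\delta$. This contradiction completes the proof of Theorem \ref{higher}.\qed

\subsection{Open Problems}

Theorem \ref{main} expresses the least unreachable ordinal through $\delta_\Gamma$, but it does not relate the ordinals of consecutive levels. At scaled levels that relation comes from the Kunen--Martin Theorem.

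\begin{question}
Let $\Gamma$ be a $\Pi^1_1$-like pointclass in $L(\R)$ without the scale property and not closed under $\exists^\R$. Is $\delta_{\exists^\R\Gamma}=\delta_\Gamma^+$?
\end{question}

Our proof of Theorem \ref{higher} does not cover the scaled $\Pi^1_1$-like pointclasses beyond the projective hierarchy. For those not closed under $\exists^\R$, it would need mice satisfying analogues of Facts \ref{correct} and \ref{qstructures}. Nor does Theorem \ref{main} treat Wadge classes lying between the levels of the Levy hierarchy. We know of no obstacle to the following common generalization.

\begin{question}
Assume $AD+V=L(\R)$. Is $\delta_\Gamma^+$ $\Gamma$-unreachable for every non-selfdual pointclass $\Gamma$ containing the open sets?
\end{question}

\end{document}
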